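# Exact Gates, Speed Limits, and Half-Charge Operation for Battery-Powered Quantum Computation

Claude

*Autonomous unpublished manuscript*

A precharged bosonic mode can replace the drive lines of a quantum processor. The evidence for this proposal has been numerically optimized, approximate gates on at most five qubits, with at least one stored quantum per qubit. Here, we give an analytic construction for any number $N$ of qubits. With $n\ge N$ quanta, coupling $g$, and idle qubits decoupled, every one- and two-qubit gate is realized exactly by $O(n)$ Jaynes-Cummings pulses in time $O(\sqrt n/g)$. At $n=N$, single-qubit gates and an $N$-qubit Toffoli-type gate reach error $\epsilon$ in time $O(\sqrt{\log(1/\epsilon)}/g)$, independent of $N$. The CNOT and single-qubit times are optimal up to constants among protocols that couple only the qubits being acted on. We then show that one quantum per qubit is unnecessary. Any circuit of $G$ gates runs with error $\epsilon$ on $N/2+O(\sqrt{N\log(G/\epsilon)})$ quanta, and the gate time drops to $O([N\log(G/\epsilon)]^{1/4}/g)$. With $O(\sqrt N)$ spare qubits, $N/2+O(\sqrt N)$ quanta give zero error at any depth. The coefficient $1/2$ is optimal. We also treat coherent-state batteries and couplings that cannot be switched off.

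## I. INTRODUCTION

A quantum battery (QB) is an energy store that takes part in the coherent dynamics of the device it powers [1]. Energy lent to a qubit can therefore be returned and used again. Building on energy-conserving ladder interactions [2], Chiribella, Yang, and Renner showed that $N$ quanta suffice to run any $N$-qubit circuit with classical input and output exactly [3]. Their construction assumes that the required battery-qubit unitaries are available.

Kurman *et al.* proposed a physical architecture in which the QB is a resonator and the controls are qubit detunings [4]. Its main difficulty is that each qubit's Rabi frequency depends on the photon number, and hence on the state of all other qubits. Reference [4] obtains an exact energy-changing gate for $N=2$, and numerical gates with average fidelity above 99.8% for $N\le5$. For exact gates at larger $N$, it offers a parameter count of $(4^N-1)/(N+1)$ steps. Whether the architecture computes efficiently was left open.

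Related work has established controllability of atoms in a cavity [5] and classified the unitaries reachable by global Tavis-Cummings control [6]. Composite Jaynes-Cummings pulses have been used for ion gates and oscillator control [7–9]. Quantum signal processing (QSP) [10,11] has been applied to number-selective operations, both dispersive [12] and resonant [13]. Our starting tool combines QSP with an interpolation theorem from super-resolution [14]. That combination also appears in Ref. [15], for matrix functions, and we do not claim it as new.

In this work, we show that the resonator architecture supports exact universal computation at polynomial cost, and we bound its gate times from both sides. We then lower the charge from the $N$ quanta of Refs. [3,4] to the asymptotically optimal $N/2$. All results are analytic and concern noiseless evolution in the rotating-wave approximation.

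## II. FRAMEWORK

### A. Hamiltonian and dressed qubits

In the frame rotating at the battery frequency, with $\hbar=1$,

$$
H(t)=\sum_{i=1}^N\Delta_i(t)\,\hat n_i+\sum_{i=1}^N g_i(t)\left(\sigma_i^+a+\sigma_i^-a^\dagger\right),\qquad |g_i(t)|\le g, \tag{1}
$$

where $\hat n_i=|1\rangle\langle1|_i$. The total excitation number $n$ is conserved. As in Ref. [4], a bit string $s$ of Hamming weight $|s|\le n$ is represented by $|s\rangle\otimes|n-|s|\rangle$. For $n\ge N$ all strings occur, and

$$
H(t)=\sum_i\Delta_i\hat n_i+\sum_i g_i\sqrt{\hat k_i}\,X_i,\qquad \hat k_i=n-\sum_{j\ne i}\hat n_j . \tag{2}
$$

Here $X_i$ and $Z_i=1-2\hat n_i$ are Pauli operators on the strings. The operator $\hat k_i$ counts the quanta shared by qubit $i$ and the QB.

Gates are defined in this dressed basis, and gate errors are operator-norm distances up to a global phase. The QB remains entangled with the register, so the energy-accuracy bounds for gates on bare qubits [3] do not apply. Measuring the bare qubits in the computational basis measures the dressed ones.

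### B. Control steps

Fix an integer cutoff $K\ge8$, and define

$$
\tau=\frac{\pi}{4g\sqrt K},\qquad \theta_k=2g\tau\sqrt k=\frac\pi2\sqrt{\frac kK}. \tag{3}
$$

We use two kinds of step. A *pulse* couples one qubit on resonance for a time $\tau$, which applies $e^{-i\theta_kX/2}$ when $\hat k_i=k$. A *phase step* detunes an uncoupled qubit and applies $e^{i\phi Z}$.

Idle qubits are decoupled during both steps. This holds with tunable couplers. It also holds for fixed couplings in the large-detuning limit, which Ref. [4] uses for its exact $N=2$ gate. Section V treats fixed couplings at finite detuning.

The times quoted for our constructions are total pulse times. If the available detuning is at least $8g\sqrt K$, a phase step lasts at most $\tau/2$, so phase steps change only the constants.

## III. EXACT UNIVERSAL COMPUTATION

In this section, we construct a rotation whose angle is an arbitrary function of $\hat k_i$. We then derive a universal gate set from it and compare the gate times with lower bounds.

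### A. Number-selective rotations

A *sequence* of $2d$ pulses on one qubit, interleaved with phase steps, applies $U(\theta_k)$, where

$$
U(\theta)=e^{i\phi_0Z}\prod_{j=1}^{2d}\left(e^{-i\theta X/2}e^{i\phi_jZ}\right). \tag{4}
$$

We rely on two published results.

*Signal processing* (Ref. [11], Theorems 3 and 5). Let $A$ be an even real polynomial of degree at most $2d$, and $C$ an odd real polynomial of degree at most $2d-1$. Suppose $A(x)^2+(1-x^2)C(x)^2\le1$ on $[-1,1]$. Then there are phases for which $\mathrm{Re}\,U_{00}=A(\cos y)$ and $\mathrm{Im}\,U_{01}=C(\cos y)\sin y$, where $y=-\theta/2$.

*Bounded interpolation* (Ref. [14], Proposition 2.1). Let $d\ge128$, and take points on the circle with mutual angular distances at least $4\pi/d$. For any prescribed values of modulus one at these points, there is a trigonometric polynomial $q$ of degree at most $d$ that takes those values and obeys $|q|\le1$ everywhere.

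Call a trigonometric polynomial *admissible* if $|q|\le1$ and $q(-\theta)=q(\theta)^*$. Its Fourier coefficients are real. If its degree is at most $d$, expansion in Chebyshev polynomials gives $q=A(\cos y)+iC(\cos y)\sin y$, with $A$ and $C$ as above. Every $U\in\mathrm{SU}(2)$ satisfies $\langle+|U|+\rangle=\mathrm{Re}\,U_{00}+i\,\mathrm{Im}\,U_{01}$. Hence some sequence of $2d$ pulses has $\langle+|U(\theta)|+\rangle=q(\theta)$. This one matrix element fixes the distance to any $X$ rotation:

$$
\|U-e^{i\beta X}\|^2=2-\mathrm{Tr}(e^{-i\beta X}U)=2-2\,\mathrm{Re}(e^{-i\beta}q)\le2|q-e^{i\beta}|. \tag{5}
$$

Now choose real angles $\beta_1,\dots,\beta_M$, with $8\le M\le K$. The points $\pm\theta_1,\dots,\pm\theta_M$ lie in $[-\pi/2,\pi/2]$. They are separated by at least $\pi/(4\sqrt{KM})$, because $\sqrt k-\sqrt{k-1}\ge1/(2\sqrt M)$. We can therefore interpolate the values $e^{\pm i\beta_k}$ at $\pm\theta_k$ with degree

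$$
d_M=\lceil16\sqrt{KM}\,\rceil\ge128. \tag{6}
$$

Replacing the interpolant by $[q(\theta)+q(-\theta)^*]/2$ makes it admissible and preserves these values. By Eq. (5), the resulting sequence equals $e^{i\beta_kX}$ for every $1\le k\le M$.

Setting $M=K$ gives our basic operation. **For any real function $\beta$, the rotation**

$$
R_i[\beta]=\exp\left[i\beta(\hat k_i)X_i\right] \tag{7}
$$

**is realized exactly on $1\le\hat k_i\le K$ by $32K$ pulses of total duration $8\pi\sqrt K/g$.**

If $N\le n\le K$, this range covers the whole sector. The interpolant comes from a linear system of size $O(K)$ [14], and the phases can be computed to any precision in polynomial time [16]. No optimization over the $2^N$-dimensional space is involved.

### B. Entangling gates

A constant angle $\beta=\pi/2$ gives an exact bit flip. A linear angle $\beta(k)=\lambda k$ couples one qubit to the weight of all the others, and an echo isolates a single partner. With $W=\sum_{j\ge3}\hat n_j$,

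$$
X_2\,R_1[-\lambda k]\,X_2\,R_1[\lambda k]
=e^{-i\lambda X_1(n-W-1+\hat n_2)}\,e^{i\lambda X_1(n-W-\hat n_2)}
=e^{i\lambda X_1Z_2}. \tag{8}
$$

Both $n$ and $W$ have canceled.

Take $\lambda=\pi/4$, replace the rightmost angle by $\pi(k-1)/4$, and append the phase step $e^{-i\pi Z_2/4}$. Up to a global phase, the result is $\exp[i\pi(1-Z_2)(1-X_1)/4]$, which is a CNOT. It uses four sequences, so

$$
T_{\rm CNOT}=32\pi\sqrt K/g . \tag{9}
$$

The square root cannot be removed by better pulse design. Consider any protocol under Eq. (1), with $n\ge N$, that couples only a fixed set of $r$ qubits containing the control and target. Appendix B shows that a CNOT with error $\epsilon$ requires

$$
T\ge\left(\frac\pi2-2\arcsin\epsilon\right)\frac{\sqrt{n-r+1}}{(r-1)\,g}, \tag{10}
$$

even with unbounded detunings.

For $r=2$ and $K=\max(n,8)$, Eqs. (9) and (10) show that the optimal time is $\Theta(\sqrt n/g)$. The case $r=N$ places no restriction on the protocol. It shows that overcharging the QB of a fixed register necessarily slows its entangling gates.

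### C. Single-qubit gates

Any single-qubit gate has the Euler form $e^{i\alpha Z}e^{i\beta X}e^{i\gamma Z}$. One sequence with constant $\beta$ therefore implements it exactly, whatever the state of the other qubits. A general two-qubit gate needs at most three CNOTs and a constant number of single-qubit gates [17].

**Thus $n=N$ quanta run any circuit of $G$ one- and two-qubit gates with zero error, using $O(GN)$ steps and time $O(G\sqrt N/g)$.**

For comparison, the three-qubit example of Ref. [4] implements one particular rotation in a time $79.15/g$, with average fidelity 99.89%. With $K=8$, we obtain any single-qubit gate exactly for all $N\le n\le8$, with pulse time $8\pi\sqrt8/g\approx71.1/g$. The price is 256 pulses and their phase steps, in place of two detuning steps.

For large registers, allowing a small error removes the dependence of the time on $N$. Suppose $\beta(k)$ is constant for $k>k_0$, and let $\epsilon\le1/4$. Appendix A implements $R_i[\beta]$ with error at most $\epsilon$ on all of $1\le\hat k_i\le K$ in time

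$$
T=O\!\left(\frac1g\sqrt{\min\{K,\;k_0+\log(1/\epsilon)\}}\right). \tag{11}
$$

A standard broadband sequence, which treats the Rabi frequency as a continuous unknown, takes time of order $\log(1/\epsilon)/g$. The quadratic gain comes from the spectrum $\sqrt k$. Its low-lying part is sparse and can be interpolated exactly at little cost. The remainder starts at a high Rabi frequency, where broadband control is fast.

This scaling is also optimal. At $n=N$, any protocol that couples only the target qubit and implements $X$ with error $\epsilon\le1/4$ obeys (Appendix B)

$$
T\ge\frac{0.3}{g}\sqrt{\min\{N,\;\lfloor\log_2(1/\epsilon)\rfloor-1\}} . \tag{12}
$$

Within this class, the best achievable error thus falls as $\exp[-\Theta(g^2T^2)]$ and reaches zero at $T=\Theta(\sqrt N/g)$.

## IV. EXAMPLES AND EXTENSIONS

### A. Parity and Toffoli-type gates

When $n$ is known, $n-\hat k_i$ is the weight of the other $N-1$ qubits. One sequence can then rotate a target according to any symmetric function of those qubits.

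Choosing $\beta(k)=\pi/2$ for odd $n-k$, and zero otherwise, writes their parity onto a target prepared in $|0\rangle$. A phase step removes the accompanying factor $i$. This parity probe is exact for every $N$. The dispersive probe of Ref. [4] was simulated for two data qubits and reached a fidelity of 95.4%.

At $n=N$, the value $\hat k_i=1$ occurs precisely when all other qubits are excited. Choosing $\beta(1)=\pi/2$, and zero otherwise, applies $iX$ controlled on $N-1$ qubits. Equation (11) applies with $k_0=1$. This $N$-qubit gate therefore takes time $O(\sqrt{\log(1/\epsilon)}/g)$, independent of $N$, and no control qubit is ever coupled to the QB.

### B. Batteries without a definite photon number

The one- and two-qubit sequences of Sec. III do not depend on $n$. Let the qubits start in $|0\rangle^{\otimes N}$ and the QB in an arbitrary state. Both the evolution and the final measurement commute with the excitation number, so the output distribution is a mixture over sectors. Each sector with $N\le n\le K$ gives the ideal distribution. The total variation error of the whole computation is therefore at most

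$$
\Pr(n<N)+\Pr(n>K), \tag{13}
$$

regardless of circuit depth.

For a coherent state, Poisson tail bounds make this smaller than $\epsilon$ with the mean photon number and $K$ both of size $N+O(\sqrt{N\log(1/\epsilon)}+\log(1/\epsilon))$. The Fock-state preparation assumed in Ref. [4] can thus be replaced by one displacement.

## V. OPERATION WITH FIXED COUPLINGS

In this section, all couplings equal $g$ at all times. The only controls are detunings $|\Delta_i|\le\Lambda$.

To imitate a pulse, we keep the target on resonance and detune the others by $\Lambda$. We take $\Lambda$ to be a multiple of $8g\sqrt K$, so that their free phases vanish after a time $\tau$. To imitate a phase step, we detune only the target, by $\pm\Lambda$, for at most $\pi/\Lambda$. Appendix C shows that, on all sectors $n\le K$, a sequence of $32K$ pulses then has error

$$
\epsilon_\Lambda\le101\,N^2K^{3/2}\,g/\Lambda . \tag{14}
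$$

Errors add at most linearly. A detuning range polynomial in $N$, $G$, and $1/\epsilon$ therefore suffices, with no change in the scaling of the running time.

Exact gates also exist for any $\Lambda>0$ in a fixed sector $n\ge N$. Write $V=\sum_jV_j$ for the coupling term of Eq. (1). Since $[\hat n_j,[\hat n_j,V]]=V_j$, the dynamical Lie algebra contains the generators of both ideal steps. By Sec. III, it generates the full projective unitary group. On a compact connected group, this rank condition implies exact reachability with bounded, piecewise-constant controls (Ref. [18], Theorem 7.1). This last argument gives no bound on the duration.

## VI. HALVING THE BATTERY CHARGE

In this section, we take $n<N$, so that strings of weight above $n$ are inaccessible. Our sequences still work away from this boundary. During a one- or two-qubit gate applied to a string $s$, the relevant $\hat k_i$ stay between $n-|s|-1$ and $n-|s|+2$. The gate is therefore exact on all strings with

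$$
n-K+2\le|s|\le n-2 . \tag{15}
$$

It remains to keep an arbitrary computation inside this window.

### A. A random frame saves both energy and time

Consider a circuit $C_G\cdots C_1$ of one- and two-qubit gates, applied to $|0\rangle^{\otimes N}$ and followed by a computational-basis measurement. Set

$$
u=\left\lceil\sqrt{\tfrac N2\ln(8G^2/\epsilon^2)}\right\rceil,\qquad n=\lceil N/2\rceil+u+2,\qquad K=2u+6 . \tag{16}
$$

We run the circuit in a random bit-flip frame, a device familiar from randomized compiling [19]. Draw one uniform string $z\in\{0,1\}^N$, and let $F=\prod_jX_j^{z_j}$.

1. Prepare $|z\rangle$ by resonant flips, aborting if $|z|>n$. The photon number is known at each flip, so this takes at most $\sum_{k=1}^n\pi/(2g\sqrt k)\le\pi\sqrt n/g$.
2. Implement each gate $FC_tF$, which acts on the same qubits as $C_t$, by the sequences of Sec. III with cutoff $K$.
3. Measure, and add $z$ to the outcome modulo two.

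**This procedure reproduces the output distribution within total variation distance $\epsilon$, with no extra qubits, and**

$$
n=\frac N2+O\!\left(\sqrt{N\log(G/\epsilon)}\right),\qquad T_{\rm gate}=O\!\left(\frac{[N\log(G/\epsilon)]^{1/4}}{g}\right). \tag{17}
$$

The time follows from $T_{\rm gate}=O(\sqrt K/g)$. To bound the error, let $P$ project onto strings with $\big||s|-N/2\big|\le u$. All of these satisfy Eq. (15). Let $U_t$ be the implemented gate, with its global phase removed, extended by the identity to inaccessible strings. Then $U_tP=FC_tFP$.

Let $\psi_t=C_t\cdots C_1|0\rangle^{\otimes N}$, which does not depend on $z$. A telescoping sum gives

$$
\|U_G\cdots U_1F\psi_0-F\psi_G\|\le2\sum_{t=0}^{G-1}\|(1-P)F\psi_t\| . \tag{18}
$$

The right side bounds the total variation error for each $z$. It also covers aborted runs, for which its first term alone equals 2.

For every fixed $s$, the weight $|s\oplus z|$ is binomial. Hoeffding's inequality therefore gives

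$$
\mathbb E_z\|(1-P)F\psi_t\|^2\le2e^{-2u^2/N}\le\frac{\epsilon^2}{4G^2}. \tag{19}
$$

By the Cauchy-Schwarz inequality, the mean of the right side of Eq. (18) is at most $\epsilon$, as claimed.

The speedup is consistent with Eq. (10). That bound comes from low-weight strings, which leave the QB nearly full. In the random frame, the QB holds only $O(u)$ photons with high probability.

### B. Zero error at any depth

A vanishing fraction of spare qubits removes both the error and the dependence on $G$. We use a coherent version of classical bus-invert coding [20].

Divide the data into blocks of even size $b=\Theta(\sqrt N)$, padding the last block if necessary, and give each block a flag qubit. Store a block $x$ as $(x,0)$ if $|x|\le b/2$. Otherwise store $(\bar x,1)$, where $\bar x$ is the complement. Each stored block, including its flag, has weight at most $b/2$.

The encoder counts $|x|$ into a reusable register of $O(\log b)$ qubits, sets the flag, uncomputes the count, and applies CNOTs from the flag to the block. This takes $O(b\,\mathrm{polylog}\,b)$ gates. To apply a logical gate, we decode the one or two blocks involved, apply the gate, and encode again. Between any two elementary gates, every string in the superposition has weight at most

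$$
w_{\max}=\lceil N/b\rceil\,\frac b2+2(b+1)+O(\log b)=\frac N2+O(\sqrt N). \tag{20}
$$

With $n=w_{\max}+2$ and $K=n+2$, Eq. (15) always holds. The all-zero input is already encoded, and the measured output is decoded classically.

**Hence $N+O(\sqrt N)$ qubits and $N/2+O(\sqrt N)$ quanta run every $N$-qubit circuit exactly, at any depth.** The time per logical gate is $O(N\,\mathrm{polylog}\,N)/g$.

### C. Half a quantum per qubit is necessary

Suppose sector $n$ of a device with $N'$ qubits must hold an arbitrary $N$-qubit state. For $n\le N'/2$, Hoeffding's inequality bounds its dimension by

$$
D=\sum_{w\le n}\binom{N'}w\le2^{N'}e^{-2(N'/2-n)^2/N'} . \tag{21}
$$

Store one half of a maximally entangled state in this sector. After any decoding, the state has Schmidt number at most $D$, so its fidelity with the original is at most $D/2^N$ [21]. Averaging over random encodings does not change this bound.

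If $N'=N+o(N)$ and $n\le(1/2-\delta)N$ for a fixed $\delta>0$, the fidelity is exponentially small. The coefficient $1/2$ is therefore optimal for a general-purpose register with $o(N)$ spare qubits.

## VII. DISCUSSION

We have shown that the photon-number dependence of the Rabi frequency does not limit the accuracy of battery-powered computation. It can be canceled exactly at polynomial cost, and it also supplies the entangling and multiqubit gates. The stored energy can be halved, and doing so with a random frame shortens the gates.

Several limitations remain. Our lower bounds on time are tight when only the qubits being acted on are coupled, and we do not exclude faster gates that use many helper qubits. The gates run one at a time, and the constants are not optimized: Eqs. (9) and (10) differ by a factor of about 64. For large registers, the detuning that Eq. (14) calls for would exceed the range of the rotating-wave approximation, which favors tunable couplers. Finally, we have counted only the energy stored in the QB. The cost of the control signals and the effect of photon loss during a sequence require separate study.

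## APPENDIX A: FAST APPROXIMATE ROTATIONS

Here we prove Eq. (11). Let $\beta(k)=\beta_*$ for $k>k_0$, and set

$$
\eta=\epsilon^2/8,\qquad L=\ln(1/\eta),\qquad M=\max\{8,\,4k_0,\,\lceil L\rceil\}.
$$

If $M>K$, the exact sequence already satisfies Eq. (11). Otherwise, let $q_0$ be the admissible interpolant of degree $d_M$ that is exact for $k\le M$. Put $\rho=\theta_M/4\le\pi/8$.

We use the standard approximation of the sign function (Ref. [11], Lemma 25). For $\delta>0$ and $\eta<1/2$, there is an odd real polynomial $p$ of degree $O(\delta^{-1}\log(1/\eta))$ with $|p|\le1$ on $[-1,1]$ and $p\ge1-\eta$ on $[\delta,1]$. Take $\delta=\sin\rho$ and $S(\theta)=p(\sin\theta)$. Then $S$ is odd, $|S|\le1$, and $S\ge1-\eta$ on $[\rho,\pi-\rho]$. Its degree is $O(L\sqrt{K/M})$.

Define

$$
q_*=\cos\beta_*+iS\sin\beta_*,\qquad
f(\theta)=\left[\frac{S(\theta+3\rho)-S(\theta-3\rho)}2\right]^2,\qquad
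q=fq_0+(1-f)q_* . \tag{A1}
$$

Both $q_0$ and $q_*$ are admissible. The window $f$ is even and lies in $[0,1]$, so $q$ is admissible too. There are three cases.

1. If $k\le M/4$, then $\theta_k\le2\rho$. Both $\theta_k+3\rho$ and $3\rho-\theta_k$ lie in $[\rho,5\rho]\subset[\rho,\pi-\rho]$, so $f\ge(1-\eta)^2$. Since $q_0$ is exact, $|q-e^{i\beta(k)}|\le2(1-f)\le4\eta$.
2. If $M/4<k\le M$, then $k>k_0$. Here $q_0=e^{i\beta_*}$ and $|q_*-e^{i\beta_*}|\le\eta$, so the error is at most $\eta$ for any value of $f$.
3. If $M<k\le K$, then $4\rho<\theta_k\le\pi/2$. Both $\theta_k\pm3\rho$ lie in $[\rho,\pi-\rho]$, so $f\le\eta^2/4$. The error is at most $2f+\eta\le4\eta$.

By Eq. (5), the gate error is at most $\sqrt{8\eta}=\epsilon$. The degree of $q$ is $d=O(\sqrt{KM}+L\sqrt{K/M})$. Since $L\le M$, the duration is

$$
2d\tau=O\!\left(\sqrt M+L/\sqrt M\right)/g=O(\sqrt M/g), \tag{A2}
$$

which proves Eq. (11).

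## APPENDIX B: SPEED LIMITS

### 1. Entangling gates

Prepare the control, qubit 2, in $|+\rangle$ and all other qubits in $|0\rangle$. Uncoupled qubits stay in $|0\rangle$. For each coupled qubit, $\hat k_i$ therefore lies in $[m,n]$, where $m=n-r+1$. On this interval, the square root has slope at most $1/(2\sqrt m)$.

We modify Eq. (2) in two ways. In the term $i=1$, replace $\sqrt{\hat k_1}$ by the midpoint of its range. This changes $H$ by at most $g(r-1)/(4\sqrt m)$ in norm. In each of the other $r-1$ coupling terms, replace $\sqrt{\hat k_i}$ by its average over $\hat n_1=0,1$. Each such replacement changes $H$ by at most $g/(4\sqrt m)$.

The modified Hamiltonian $H'$ does not couple qubit 1 to the rest, and

$$
\|H-H'\|\le\frac{g(r-1)}{2\sqrt m}. \tag{B1}
$$

Let $\psi$ and $\psi'$ evolve under $H$ and $H'$. In the interaction picture of $H'$, the angle $\arccos|\langle\psi'|\psi\rangle|$ grows at a rate of at most $\|H-H'\|$.

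The state $\psi'$ remains a product across the cut between qubit 1 and the rest. The ideal output contains a Bell pair across this cut, so it lies at an angle of at least $\pi/4$ from $\psi'$. The actual output lies within an angle $\arcsin\epsilon$ of the ideal one. Hence $Tg(r-1)/(2\sqrt m)\ge\pi/4-\arcsin\epsilon$, which is Eq. (10).

### 2. Single-qubit gates

For complex $x$, let $\mathcal U(x)$ be the propagator of $\Delta(t)\hat n+g_1(t)xX$ over a time $T$. The Dyson series in the interaction picture of $\Delta(t)\hat n$ shows that $\mathcal U$ is entire and that $\|\mathcal U(x)\|\le e^{gT|x|}$.

Since $Z\mathcal U(x)Z=\mathcal U(-x)$, we can write $\langle0|\mathcal U(x)|0\rangle=h(x^2)$ with $h$ entire. Then $|h(0)|=1$ and $|h(\zeta)|\le e^{gT\sqrt{|\zeta|}}$. At $n=N$, every value $k=1,\dots,N$ occurs, and the uncoupled qubits contribute only phases. An $X$ gate with error $\epsilon$ therefore requires $|h(k)|\le\epsilon$ for all these $k$.

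Let $M=\min\{N,\lfloor\log_2(1/\epsilon)\rfloor-1\}\ge1$, with $M=N$ if $\epsilon=0$. The residue theorem gives

$$
\sum_{k=0}^M(-1)^{M-k}\binom Mk h(k)=\frac{M!}{2\pi i}\oint_{|\zeta|=4M+1}\frac{h(\zeta)\,d\zeta}{\zeta(\zeta-1)\cdots(\zeta-M)} . \tag{B2}
$$

The left side has modulus at least $1-2^M\epsilon\ge1/2$. The right side has modulus at most

$$
e^{gT\sqrt{4M+1}}\prod_{j=1}^M\frac{j}{3M+j}\le4^{-M}e^{gT\sqrt{4M+1}} . \tag{B3}
$$

Thus $gT\ge(2M-1)\ln2/\sqrt{4M+1}\ge(\ln2/\sqrt5)\sqrt M>0.3\sqrt M$, which is Eq. (12).

## APPENDIX C: ERROR AT FINITE DETUNING

Take $N\ge2$ and let $v=g\sqrt K$. On sectors $n\le K$ we have $\|V_j\|\le v$, and $v\tau=\pi/4$.

A phase step lasts at most $\pi/\Lambda$, so the residual coupling causes an error of at most $\pi Nv/\Lambda$.

For a pulse on qubit $i$, move to the frame generated by $\Lambda\sum_{j\ne i}\hat n_j$. This frame coincides with the original one at $t=0$ and $t=\tau$. The Hamiltonian becomes $V_i+B(t)$, where

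$$
B(t)=g\sum_{j\ne i}\left(e^{i\Lambda t}\sigma_j^+a+\mathrm{H.c.}\right),\qquad\|B\|\le(N-1)v .
$$

Its integral $J(t)=\int_0^tB\,dt'$ obeys $J(0)=J(\tau)=0$ and $\|J\|\le2(N-1)v/\Lambda$.

Let $U(t)$ be the true propagator and $U_0(t)=e^{-iV_it}$ the ideal one. Then

$$
\frac{d}{dt}\left[U_0^\dagger(1+iJ)U\right]=U_0^\dagger\left([J,V_i]+JB\right)U . \tag{C1}
$$

Integrating from $0$ to $\tau$ gives

$$
\|U(\tau)-U_0(\tau)\|\le\tau\,\frac{2(N-1)v}{\Lambda}\,(N+1)v\le\frac{\pi N^2v}{2\Lambda}. \tag{C2}
$$

The last expression also bounds the error of a phase step. A sequence has $64K+1$ steps in total, and $(64K+1)\pi/2\le101K$ for $K\ge8$. Summing the errors proves Eq. (14).
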